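\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\begin{document}
\title{\bf Binomial posets with a prescribed factorial function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $B$ is the factorial function of a binomial poset, then $B(i)B(j)$ divides $B(i+j)$ for all $i,j$. We show that this necessary condition is sufficient, provided that $B$ grows fast enough. We obtain the same result for Sheffer posets and triangular posets. Given a prime $q$, we characterize the factorial functions of binomial posets up to powers of $q$. We also confirm a prediction of Backelin about bounded atom sequences.
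\end{abstract}

\section{Introduction}

Binomial posets and triangular posets were introduced by Doubilet, Rota, and Stanley \cite{DRS}, to account for the denominators that appear in generating functions. They have been applied to permutation enumeration \cite{St76}, \cite[Chapter~3]{EC1}. The intermediate class of Sheffer posets appears in \cite{ER95}, \cite{Reiner}. The Eulerian case is treated in \cite{Bid}, \cite{ER07}.

\medskip\noindent
Here is the problem that concerns us; precise definitions are given in Section 2. In a binomial poset, each interval of length $n$ has the same number $B(n)$ of maximal chains. The function $B$ is called the factorial function. An interval of length $n$ has $A(n)=B(n)/B(n-1)$ atoms, and $\{A(n)\}_{n\ge1}$ is called the atom sequence. The atom sequence is nondecreasing. Moreover $B(0)=B(1)=1$ and
\begin{equation}\label{eq:adm}
B(i)B(j)\ \mbox{ divides }\ B(i+j)\qquad\qquad(i,j\ge1).
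\end{equation}
Call a sequence of positive integers $\{A(n)\}_{n\geq 1}$ admissible whenever $A(1)=1$ and the products $B(n)=A(1)\cdots A(n)$ satisfy (\ref{eq:adm}). In the exercises of \cite[Chapter~3]{EC1}, Stanley asks which functions are factorial functions of binomial posets. In particular he asks whether the Fibonacci numbers form an atom sequence.

\medskip\noindent
The closest earlier work is by Backelin \cite[Section~3]{Bac}. He observes that if $A(1)=1$ and each $A(n)$ divides $A(n+1)$, then $\{A(n)\}_{n\geq 1}$ is an atom sequence. He shows that some nondecreasing admissible sequences are not atom sequences, and he predicts that there are such examples with any given limit that is not a prime power. He asks for further necessary conditions, and ideally for numerical conditions that are necessary and sufficient. Apart from his divisibility criterion, the atom sequences that we know of come from particular structures, such as Boolean lattices, subspace lattices, and their rank products.

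\medskip\noindent
We obtain the following three results.
\begin{enumerate}
\item[(i)] We display a function $T$ with this property. If $B(n)\ge T(n,B(n-1))$ for all $n\ge3$, then $\{A(n)\}_{n\geq 1}$ is an atom sequence if and only if it is admissible. The analogous statement holds for Sheffer posets and triangular posets. See Theorem \ref{thm:main} and Corollaries \ref{cor:bin}, \ref{cor:shef}.
\item[(ii)] Fix a prime $q$. A sequence of positive integers prime to $q$ is obtained from some atom sequence by deleting all factors $q$, if and only if it is admissible. No growth hypothesis is involved. See Corollary \ref{cor:prime}.
\item[(iii)] Backelin's prediction is correct. See Theorem \ref{thm:bounded}.
\end{enumerate}
Result (i) answers the question of Stanley and Backelin asymptotically, much as Wilson's theorem \cite{Wil} does for block designs. The function $T$ is an iterated exponential. We do not characterize the slowly growing atom sequences, and the Fibonacci question remains open. However, (ii) shows that the Fibonacci numbers become an atom sequence when multiplied by suitable powers of $2$.

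\medskip\noindent
We outline the proof of (i). We construct an equivalence relation on words that is compatible with concatenation, is left cancellative, and has classes of the prescribed sizes. The classes, ordered by left divisibility, form the desired poset. This passage from cancellation to posets is familiar from the theory of upho posets \cite[Section~5]{GGSS}. Suppose that the classes of shorter words have been chosen. They force the words of length $k$ into components, and we must pack these components into classes of size exactly $B(k)$. For this we need the components to be small, and we need the greatest common divisor of their sizes to divide $B(k)$. We must also preserve cancellation. Accordingly each letter has two parts. The first part, called the label, controls the arithmetic. The second part, called the tag, enforces cancellation; it acts like an abelian voltage in the sense of \cite{GT}. The tags use both the prime $2$ and the prime $3$, so that neither prime is forced into the class sizes.

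\medskip\noindent
Sections 2, 3 contain definitions and a packing lemma. Sections 4, 5 introduce the labels, tags, and words. In Sections 6--8 we construct some sets of words, called hulls and cells, inside which the packing takes place. Section 9 produces the classes. Results (i), (ii) are proved in Section 10, and result (iii) in Section 11.

\section{Preliminaries}

Every poset in this paper has a least element $\hat0$, and is {\it graded} in the following sense: each interval is finite, and its maximal chains have a common length. The {\it rank} $\rho(x)$ is the length of $[\hat0,x]$.

\medskip\noindent
By a {\it window} we mean a set $[a,b]=\{a,a+1,\ldots,b\}$ of integers with $1\le a\le b$. Its cardinality is called its {\it length}. For poset elements $x<y$, the window of the interval $[x,y]$ is $[\rho(x)+1,\rho(y)]$. We order the windows totally, first by length and then by least element. Let $B$ denote a function from the set of windows to the positive integers, and put $B(\emptyset)=1$.

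\begin{definition}
A poset is said to have {\it type $B$} whenever each interval with window $W$ has exactly $B(W)$ maximal chains. A poset of type $B$ that contains an infinite chain is called {\it triangular}, with {\it factorial function} $B$. A triangular poset is called {\it binomial} whenever $B(W)$ depends only on $|W|$. It is called {\it Sheffer} whenever $B(W)$ depends only on $|W|$ and on whether $1\in W$.
\end{definition}

\begin{definition}
The function $B$ is called {\it admissible} whenever $B([a,a])=1$ for $a\ge1$, and $B([a,c])B([c+1,b])$ divides $B([a,b])$ for $a\le c<b$.
\end{definition}

\begin{lemma}\label{lem:nec}
The factorial function of a triangular poset is admissible.
\end{lemma}
\begin{proof}
An interval of length 1 is a chain. In an interval with window $[a,b]$, each element of rank $c$ lies on $B([a,c])B([c+1,b])$ maximal chains, and each maximal chain contains one such element.
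\end{proof}

\noindent The next lemma is proved in \cite[Section~3]{Bac} for binomial posets, in a slightly different form.

\begin{lemma}\label{lem:konig}
Assume that for each $n\ge1$ there exists a poset of type $B$ that has a greatest element of rank $n$. Then there exists a triangular poset with factorial function $B$.
\end{lemma}
\begin{proof}
Such a poset has at most $(n+1)B([1,n])$ elements, so for each $n$ there are finitely many up to isomorphism. The interval below a coatom is such a poset for $n-1$. By K\"onig's lemma there exists a sequence $P_1,P_2,\ldots$ of these posets in which $P_n$ is the interval below a coatom of $P_{n+1}$. Take the union.
\end{proof}

\noindent We now state our growth condition.

\begin{definition}\label{def:T}
For an integer $h\ge1$ put $R(h)=(h2^h+1)(h^2+h\cdot h!)$. For integers $k\ge2$ and $m\ge1$ put
\[
\kappa=3(19k)^km^{k^2},\qquad h_1=\kappa,\qquad h_{j+1}=2\kappa h_j6^{2k^2h_j}\quad(1\le j<k).
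\]
Define $h(k,m)=h_k$ and $T(k,m)=R(h(k,m))$. Note that $T(k,m)$ increases with $m$.
\end{definition}

\begin{definition}
For a window $W$ of length at least 2, let $m(W)$ denote the maximum of $B(U)$ over the windows $U$ that meet $W$ and are shorter than $W$. The function $B$ is called {\it steep} whenever $B(W)\ge T(|W|,m(W))$ for all such $W$ with $m(W)>1$.
\end{definition}

\section{A packing lemma}

\begin{lemma}\label{lem:pack}
Let $h,\beta$ denote positive integers with $\beta\ge R(h)$. Let $X$ denote a finite set that is partitioned into pieces, each of which is partitioned into parts. Assume:
\begin{enumerate}
\item[\rm(i)] each piece has size at most $h$;
\item[\rm(ii)] for each piece, the greatest common divisor of the sizes of its parts divides $\beta$;
\item[\rm(iii)] $\beta$ divides $|X|$.
\end{enumerate}
Then $X$ can be partitioned into sets of size $\beta$, each of which is a union of parts.
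\end{lemma}
\begin{proof}
Put $\gamma=\gcd(\beta,h!)$ and $L=h^2+h\cdot h!$. Each greatest common divisor in (ii) divides $\gamma$. Any $\gamma$ integers have a nonempty subfamily whose sum is divisible by $\gamma$, and $\gamma$ divides $|X|$. So we can group the pieces into bundles, each having at most $\gamma$ pieces and size divisible by $\gamma$. List the elements of $X$ so that each bundle and each piece is consecutive.

For $0<j<|X|/\beta$ we construct a union of parts $X_j$ that has size $j\beta$. Take the longest initial run of bundles with total size at most $j\beta-h^2$, and write this size as $j\beta-\delta$. Then $\gamma$ divides $\delta$ and $h^2\le\delta\le L$. At least $\beta$ elements follow the run, so at least $2^hL$ pieces follow it. Among the first $2^hL$ of these pieces, some $L$ have the same set $S\subseteq\{1,\ldots,h\}$ of part sizes. Pick $d\in S$. Since $\gcd S$ divides $\delta$, the integer $\delta$ is congruent modulo $d$ to a sum of fewer than $d$ elements of $S$, with repetition allowed. This sum is less than $h^2$. Adding copies of $d$, we write $\delta$ as a sum of at most $L$ elements of $S$. Choose parts of these sizes from distinct pieces among our $L$, and adjoin them to the run. This gives $X_j$.

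The set $X_j$ contains the first $j\beta-L$ elements of $X$, and lies among the first $j\beta+h2^hL$ elements. Since $\beta\ge(h2^h+1)L$, the sets $\emptyset,X_1,X_2,\ldots,X$ are nested. Their successive differences form the required partition.
\end{proof}

\section{Labels and clusters}

From now through Section 9 we fix a steep admissible function $B$ and an integer $n\ge1$. All windows are understood to lie in $[1,n]$. The elements of $[1,n]$ are called {\it positions}. The symbols $s,s'$ denote integers from $0$ to $2n$.

\begin{definition}
For a position $i$ and $0\le k\le n$, let $N_{i,k}$ denote the product of $B(U)$ over the windows $U$ such that $i\in U$ and $|U|\le k$. For a window $W=[a,b]$ that contains $i$, define
\[
\alpha_i(W)=\frac{B([a,i])}{B([a,i-1])},\qquad\qquad g_{i,k}(W)=\gcd(\alpha_i(W),N_{i,k}).
\]
Here $[a,a-1]=\emptyset$.
\end{definition}

\noindent We have $N_{i,0}=g_{i,0}(W)=1$. For $k\ge1$ the ratio $g_{i,k}(W)/g_{i,k-1}(W)$ is an integer that divides $N_{i,k}/N_{i,k-1}$.

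\begin{lemma}\label{lem:g}
For a window $W$ and $0\le k\le n$ the following {\rm (i), (ii)} hold.
\begin{enumerate}
\item[\rm(i)] $\prod_{i\in W}g_{i,k}(W)$ divides $B(W)$.
\item[\rm(ii)] For each window $U\subseteq W$ of length $k$, $B(U)$ divides $\prod_{i\in U}g_{i,k}(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\prod_{i\in W}\alpha_i(W)=B(W)$.

\noindent(ii) Write $W=[a,b]$ and $U=[c,d]$. By admissibility $B(U)$ divides $B([a,d])/B([a,c-1])=\prod_{i\in U}\alpha_i(W)$. Also $B(U)$ divides $N_{i,k}$ for $i\in U$. Let a prime power $p^e$ divide $B(U)$. If $p^e$ divides $\alpha_i(W)$ for some $i\in U$, then it divides $g_{i,k}(W)$. Otherwise $g_{i,k}(W)$ and $\alpha_i(W)$ contain the same power of $p$ for all $i\in U$. In either case $p^e$ divides the product in question.
\end{proof}

\begin{definition}
A {\it label} at position $i$ is a sequence $(\mu_1,c_1,\mu_2,c_2,\ldots,\mu_n,c_n)$ such that for $1\le k\le n$:
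\begin{enumerate}
\item[(i)] $c_k$ is an integer with $1\le c_k\le N_{i,k}/N_{i,k-1}$;
\item[(ii)] $\mu_k$ is either blank or a triple $(W,r,\eta)$, where $W$ is a window of length $k$ containing $i$, $r\in\{0,1,\ldots,5\}$, and $\eta\in\{0,1,2\}$.
\end{enumerate}
A triple as in (ii) is called a {\it mark}, with {\it window} $W$ and {\it switch} $\eta$. We say that $\mu_k$ occupies {\it slot} $2k-1$ and $c_k$ occupies slot $2k$. The first mark in a slot greater than $s$, if there is one, is called the {\it $s$-mark} of the label.
\end{definition}

\begin{definition}
Two labels at the same position are called {\it $s$-close} whenever they agree in all slots greater than $s$, except possibly for the switch of the $s$-mark. This is an equivalence relation. Its equivalence classes are called {\it $s$-clusters}.
\end{definition}

\noindent Observe that $s$-close labels are $s'$-close for $s'\ge s$.

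\begin{lemma}\label{lem:cluster}
Let $W$ denote a window of length $k\ge2$, and let $i\in W$. Each $(2k-1)$-cluster at position $i$ has size at most $3(19k)^km(W)^{k^2}$.
\end{lemma}
\begin{proof}
There are at most 3 choices for the free switch, and at most $19k$ choices for each of $\mu_1,\ldots,\mu_k$. The number of choices for $(c_1,\ldots,c_{k-1})$ is $N_{i,k-1}\le m(W)^{k^2}$.
\end{proof}

\section{Letters, words, and classes}

To each position $i$ we will attach a finite free $\mathbb Z/6\mathbb Z$-module $G_i$.

\begin{definition}
A {\it tag} at position $i$ is a pair $(\varepsilon,\theta)$ with $\varepsilon\in\{2,3\}$ and $\theta\in G_i$. The corresponding {\it reduced tag} is $(\varepsilon,\theta+\varepsilon G_i)$. A {\it letter} at position $i$ consists of a label and a tag at position $i$. A {\it word on $[a,b]$} is a sequence $x_ax_{a+1}\cdots x_b$ in which $x_i$ is a letter at position $i$.
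\end{definition}

\noindent Words on adjacent windows can be concatenated. We use the terms prefix, suffix, and factor in the usual way.

\medskip\noindent
For each window we will define three kinds of partition of its set of words: into {\it $s$-hulls}, into {\it $s$-cells}, and into {\it classes}. Each $s$-cell will be contained in an $s$-hull. We write $w\approx_s\tilde w$ if $w,\tilde w$ lie in the same $s$-hull, and $w\sim\tilde w$ if they lie in the same class. The classes will satisfy the following conditions.
\begin{enumerate}
\item[(C1)] Each class on $W$ has size $B(W)$.
\item[(C2)] If a factor of a word is replaced by a member of its class, then the class of the word is unchanged.
\item[(C3)] Each class on a window of length $k$ is contained in a $2k$-cell.
\end{enumerate}
The construction runs through the stages $a=n,n-1,\ldots,1$. Stage $a$ produces the module $G_a$, some maps $\chi_{a,W}$, and the three kinds of partition for the windows $[a,b]$. We carry out stage $a$ in Sections 6--9. In those sections we assume that the stages $n,\ldots,a+1$ are complete. So (C1)--(C3) and all the lemmas below hold for the windows that begin after $a$.

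\section{The hulls}

\begin{definition}
Let $G_a$ denote the free $\mathbb Z/6\mathbb Z$-module with the following basis. For each window $[a+1,b]$ there is a basis element $e_u$ for each class $u$ on $[a+1,b]$, and a basis element $f_{s,Y}$ for each $s$ and each $s$-hull $Y$ on $[a+1,b]$. In particular $G_n=0$.

For a word $y$ on $[a+1,b]$ define $\lambda(y)=\sum e_u$, where the sum is over the classes $u$ that contain a word with prefix $y$. The class of $y$ is included.
\end{definition}

\noindent By (C2), the element $\lambda(y)$ depends only on the class of $y$.

\begin{definition}\label{def:H}
For an $s$-hull $Y$ on $[a+1,b]$, let $H_s(Y)$ denote the submodule of $G_a$ generated by the elements
\[
\lambda(z')-\lambda(z),\qquad\qquad f_{s',Z'}.
\]
Here $z\in Y$, $z'$ is a nonempty prefix of $z$ (possibly $z$ itself), $s'\le s$, and $Z'$ is the $s'$-hull of $z'$.
\end{definition}

\begin{definition}\label{def:hull}
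Let $x,\tilde x$ denote letters at position $a$, with tags $(\varepsilon,\theta)$ and $(\tilde\varepsilon,\tilde\theta)$. We declare $x\approx_s\tilde x$ whenever their labels are $s$-close and their tags are equal. For words $y,\tilde y$ on $[a+1,b]$ we declare $xy\approx_s\tilde x\tilde y$ whenever:
\begin{enumerate}
\item[(i)] the labels of $x,\tilde x$ are $s$-close;
\item[(ii)] $y,\tilde y$ lie in a common $s$-hull $Y$;
\item[(iii)] $\theta+\varepsilon\lambda(y)\equiv\tilde\theta+\tilde\varepsilon\lambda(\tilde y)$ modulo $H_s(Y)$.
\end{enumerate}
These are equivalence relations, and they define the $s$-hulls on the windows $[a,b]$.
\end{definition}

\begin{lemma}\label{lem:right}
Assume that $w\approx_s\tilde w$ on $[a,b]$ and $s'\ge s$. Let $v$ be empty or a word on a window $[b+1,c]$. Then $wv\approx_{s'}\tilde wv$.
\end{lemma}
\begin{proof}
For $b=a$ this is immediate from Definition \ref{def:hull}. For $b>a$ write $w=xy$. Let $Y$ denote the $s$-hull of $y$, and let $Y^+$ denote the $s'$-hull of $yv$. By induction $zv\in Y^+$ for all $z\in Y$. Therefore $\lambda(z')\equiv\lambda(zv)$ modulo $H_{s'}(Y^+)$ for each $z\in Y$ and each nonempty prefix $z'$ of $z$. It follows that $H_s(Y)\subseteq H_{s'}(Y^+)$, and that condition (iii) of Definition \ref{def:hull} passes from $w,\tilde w$ to $wv,\tilde wv$. So do conditions (i), (ii).
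\end{proof}

\noindent The next lemma is the source of left cancellation.

\begin{lemma}\label{lem:cancel}
Let $xy$ and $x\tilde y$ denote words on $[a,b]$ with the same first letter $x$. Assume that their length $k$ is at least $2$, and that $s\ge2k-2$. Then $xy\approx_sx\tilde y$ if and only if $y\sim\tilde y$.
\end{lemma}
\begin{proof}
Let $Y$ denote the $s$-hull of $y$. By (C3) and Lemma \ref{lem:right}, $Y$ is a union of classes. If $y\sim\tilde y$ then $\tilde y\in Y$ and $\lambda(y)=\lambda(\tilde y)$, so $xy\approx_sx\tilde y$.

For the converse, let $u$ denote the class of $y$. We claim that $e_u$ has coefficient zero in each element of $H_s(Y)$. It suffices to consider a generator $\lambda(z')-\lambda(z)$. If $z\in u$ then $e_u$ has coefficient 1 in both terms. Assume $z\notin u$, so that $e_u$ does not occur in $\lambda(z)$. Suppose that it occurs in $\lambda(z')$. Then some $\tilde z\in u$ has prefix $z'$. The words $z,\tilde z$ lie in $Y$ and have the same first letter. If they have length 1 then they are equal. Otherwise $z\sim\tilde z$, by (C2) and the present lemma for the window $[a+1,b]$. In either case $z\in u$, a contradiction. This proves the claim.

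Now assume $xy\approx_sx\tilde y$, and let $(\varepsilon,\theta)$ denote the tag of $x$. Then $\varepsilon(\lambda(y)-\lambda(\tilde y))\in H_s(Y)$. If $\tilde y\notin u$ then the coefficient of $e_u$ in this element is $\varepsilon$, which is nonzero in $\mathbb Z/6\mathbb Z$. Therefore $\tilde y\in u$.
\end{proof}

\noindent Next we show that each hull is a Cartesian product.

\begin{lemma}\label{lem:box}
Let $E$ denote an $s$-hull on $[a,b]$. For $a\le i\le b$ there exist an $s$-cluster $K_i$ and a set of tags $\Theta_i$ at position $i$ such that the following {\rm (i)--(iii)} hold.
\begin{enumerate}
\item[\rm(i)] There is a bijection $E\to\prod_{i=a}^b(K_i\times\Theta_i)$ that preserves the label and the reduced tag at each position.
\item[\rm(ii)] $|\Theta_b|=1$.
\item[\rm(iii)] For $i<b$ we have $\Theta_i=\{2,3\}\times(\xi_i+H_s(Y_i))$, where $\xi_i\in G_i$ and $Y_i$ is an $s$-hull on $[i+1,b]$.
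\end{enumerate}
\end{lemma}
\begin{proof}
The case $b=a$ is clear. For $b>a$, take $xy\in E$ and replace the tag $(\varepsilon,\theta)$ of $x$ by $(\varepsilon,\theta+\varepsilon\lambda(y))$. This preserves the reduced tag. By Definition \ref{def:hull} it gives a bijection $E\to K_a\times\Theta_a\times Y_a$, with $K_a,\Theta_a,Y_a$ of the stated form. Apply induction to $Y_a$.
\end{proof}

\begin{lemma}\label{lem:size}
Let $W=[a,b]$ have length $k\ge2$. Each $(2k-1)$-hull on $W$ has size at most $h(k,m(W))$.
\end{lemma}
\begin{proof}
Put $s=2k-1$, and use the notation of Definition \ref{def:T} with $m=m(W)$. Let $Y$ denote an $s$-hull on $[i+1,b]$, where $a\le i<b$. The number of generators in Definition \ref{def:H} is at most $(s+2)(k-1)|Y|\le2k^2|Y|$. So by Lemma \ref{lem:cluster}, an $s$-hull on $[i,b]$ whose words have their suffixes in $Y$ has size at most $2\kappa|Y|6^{2k^2|Y|}$. An $s$-hull on $[b,b]$ has size at most $\kappa$. Hence for $1\le j\le k$, each $s$-hull on $[b-j+1,b]$ has size at most $h_j$.
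\end{proof}

\noindent We emphasize that the bound in Lemma \ref{lem:size} does not involve $n$.

\section{The colors}

In this section we use the basis elements $f_{s,Y}$ to cut each set $\Theta_i$ from Lemma \ref{lem:box} into five subsets whose sizes have no common factor.

\begin{lemma}\label{lem:color}
Fix $s$ and $b>a$. There exists a map $\chi$ from the set of tags at position $a$ to $\{1,\ldots,5\}$ such that:
\begin{enumerate}
\item[\rm(i)] the value of $\chi$ depends only on the reduced tag;
\item[\rm(ii)] for each $s$-hull $Y$ on $[a+1,b]$ and each $\xi\in G_a$, the five fibers of $\chi$ meet $\{2,3\}\times(\xi+H_s(Y))$ in sets whose sizes have greatest common divisor $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal Y$ denote the set of $s$-hulls on $[a+1,b]$. Pick $p\in\{2,3\}$, and use a bar to denote the image in the $\mathbb F_p$-vector space $G_a/pG_a$. Let $Y\in\mathcal Y$. By Definition \ref{def:H}, the module $H_s(Y)$ contains $f_{s,Y}$, and its elements have coefficient zero at $f_{s,Z}$ for $Z\in\mathcal Y\setminus\{Y\}$. So $\overline{H_s(Y)}$ has a complement $D_Y$ that contains $\bar f_{s,Z}$ for all these $Z$. Define $\phi_p:G_a/pG_a\to\mathbb F_p$ by
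\[
\phi_p(\bar\theta)=|\{Z\in\mathcal Y:\bar\theta\in D_Z\}|\pmod p.
\]
Consider a coset of $\overline{H_s(Y)}$. It meets $D_Y$ in exactly one point. For $Z\ne Y$ it meets $D_Z$ in a set that is invariant under translation by $\bar f_{s,Y}$, and the size of this set is divisible by $p$. Therefore the sum of $\phi_p$ over the coset is 1. Consequently some fiber of $\phi_p$ meets the coset in a set of size prime to $p$.

Define $\chi(\varepsilon,\theta)=(\varepsilon,\phi_\varepsilon(\theta+\varepsilon G_a))$, and number the five possible values by $1,\ldots,5$. Then (i) holds. Reduction modulo $p$ maps $\xi+H_s(Y)$ onto a coset of $\overline{H_s(Y)}$. Its fibers have size $|H_s(Y)\cap pG_a|$, which is a power of $6/p$. So for each $p\in\{2,3\}$, one of the five sizes in (ii) is prime to $p$. The sum of the five sizes is $2|H_s(Y)|$, which has no prime factor besides $2,3$. This gives (ii).
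\end{proof}

\begin{definition}\label{def:color}
Let $W$ denote a window that contains $a$, and let $b$ denote its greatest element. If $b>a$, let $\chi_{a,W}$ denote a map $\chi$ from Lemma \ref{lem:color} for this $b$ and $s=2|W|-1$. If $b=a$, let $\chi_{a,W}$ denote the constant map with value 1.
\end{definition}

\section{The cells}

\begin{definition}\label{def:side}
Let $x$ denote a letter at a position $i\ge a$, and let $\mu=(W,r,\eta)$ denote a mark in its label. We call $x$ {\it special at $\mu$} whenever:
\begin{enumerate}
\item[(i)] no mark precedes $\mu$ in the label;
\item[(ii)] $c_j\le g_{i,j}(W)/g_{i,j-1}(W)$ for $1\le j<|W|$;
\item[(iii)] $\chi_{i,W}$ sends the tag of $x$ to $r$.
\end{enumerate}
The {\it side} of $x$ at $\mu$ is {\it inner} if $\eta=1$, or if $\eta=0$ and $x$ is special at $\mu$. Otherwise the side is {\it outer}.
\end{definition}

\noindent The side depends only on the label and reduced tag of $x$. If another mark precedes $\mu$, then the side depends only on $\eta$. If $r=0$ then $x$ is not special at $\mu$.

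\begin{definition}
Let $w$ denote a word on $[a,b]$. A position $i$ is called {\it $s$-active} in $w$ whenever the letter at $i$ has an $s$-mark, and no letter of $w$ has an $s$-mark with a greater window. The $s$-active positions are the same for all words in an $s$-hull. Two words belong to the same {\it $s$-cell} whenever they belong to the same $s$-hull, and at each $s$-active position their letters have the same side at the $s$-mark.
\end{definition}

\begin{lemma}\label{lem:div}
Let $U=[a,b]$ have length $k$, and let $X$ denote a $2k$-cell on $U$. Then $X$ is a union of $(2k-1)$-cells, and $B(U)$ divides $|X|$.
\end{lemma}
\begin{proof}
Slot $2k$ holds no mark, so the $(2k-1)$-marks and $2k$-marks coincide. The first assertion follows from this and Lemma \ref{lem:right}.

Apply Lemma \ref{lem:box} to the $2k$-hull that contains $X$. We obtain $|X|=\prod_{i\in U}\nu_i$, where $\nu_i$ counts the elements of $K_i\times\Theta_i$ that have the prescribed side (if $i$ is $2k$-active) or all its elements (otherwise). The entries $c_1,\ldots,c_k$ range freely in $K_i$. So if some $i$ is not $2k$-active then $N_{i,k}$ divides $\nu_i$, and we are done since $B(U)$ divides $N_{i,k}$.

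Assume that every $i\in U$ is $2k$-active. The $2k$-marks have a common window $W$, with $U\subseteq W$ and $|W|>k$. The number of elements of $K_i\times\Theta_i$ whose $2k$-mark has a given switch is a multiple of $N_{i,k}$. The number that have switch 0 and are special is a multiple of $g_{i,k}(W)$, because Definition \ref{def:side}(ii) leaves exactly $g_{i,k}(W)$ choices for $(c_1,\ldots,c_k)$, independently of the other data. So the number of elements with either side is divisible by $g_{i,k}(W)$. Now use Lemma \ref{lem:g}(ii).
\end{proof}

\section{The components and the classes}

We now complete stage $a$, by constructing the classes on $[a,b]$ for $b=a,a+1,\ldots,n$ in turn. The classes on $[a,a]$ are the singletons, and these satisfy (C1)--(C3). For the rest of this section fix $W=[a,b]$ of length $k\ge2$. Assume that the classes on the shorter windows $[a,c]$ have been constructed and satisfy (C1)--(C3).

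\begin{definition}
A {\it move} on a word on $W$ replaces its prefix of length $k-1$, or its suffix of length $k-1$, by a member of the same class. The moves generate an equivalence relation on the set of words on $W$. Its equivalence classes are called {\it components}.
\end{definition}

\begin{lemma}\label{lem:closed}
For $s\ge2k-2$, each $s$-cell on $W$ is a union of components.
\end{lemma}
\begin{proof}
Let a move change $w$ to $\tilde w$, by replacing the factor $v$ with $\tilde v$. Put $s'=2k-2$. By (C3) the words $v,\tilde v$ lie in the same $s'$-cell. We have $w\approx_s\tilde w$, by Lemma \ref{lem:right} if $v$ is a prefix and Lemma \ref{lem:cancel} if $v$ is a suffix.

Let $i$ be $s$-active in $w$. Let $\mu$ denote the $s$-mark at $i$, and let $V$ denote its window. We show that the move preserves the side at this mark. We may assume that $i$ is a position of $v$.

First assume that $\mu$ is not the $s'$-mark at $i$. The old and new labels at $i$ are $s'$-close. So both contain $\mu$ with the same switch, and in both another mark precedes $\mu$. Hence the side is preserved.

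Next assume that $\mu$ is the $s'$-mark at $i$. Consider the $s'$-mark of any letter of $v$. If its slot is greater than $s$ then it is an $s$-mark, so its window is at most $V$. Otherwise its slot precedes that of $\mu$, so its window is shorter than $V$. Therefore $i$ is $s'$-active in $v$. The side is preserved since $v,\tilde v$ lie in the same $s'$-cell.
\end{proof}

\begin{lemma}\label{lem:gcd}
Let $F$ denote a $(2k-1)$-cell on $W$, and let $d$ denote the greatest common divisor of the sizes of the components in $F$. Then $d$ divides $B(W)$.
\end{lemma}
\begin{proof}
Put $s=2k-1$. Let $E$ denote the $s$-hull that contains $F$, with $K_i,\Theta_i$ as in Lemma \ref{lem:box}. For $0\le r\le5$ let $t_i(r)$ denote the number of tags in $\Theta_i$ that $\chi_{i,W}$ sends to $r$. Thus $t_i(0)=0$. By Lemma \ref{lem:color} and Definition \ref{def:color},
\begin{equation}\label{eq:t}
\gcd\bigl(t_i(1),\ldots,t_i(5)\bigr)=1\qquad\qquad(i\in W).
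\end{equation}
For $i\in W$ put $\eta_i=2$ if $i$ is $s$-active and has side outer in $F$, and put $\eta_i=1$ otherwise. For ${\bf r}=(r_i)\in\{0,\ldots,5\}^W$ let $Z({\bf r})$ consist of the words in $E$ such that at each position $i$:
\begin{enumerate}
\item[(a)] the $s$-mark, if there is one, has switch $\eta_i$;
\item[(b)] the entry $\mu_k$ is a mark of the form $(W,r_i,\eta)$, and the side at $\mu_k$ is inner.
\end{enumerate}
By (a) we have $Z({\bf r})\subseteq F$. For a word in $Z({\bf r})$, the $(2k-2)$-mark of each letter is $\mu_k$, and every position is $(2k-2)$-active. So the $(2k-2)$-cell of this word is contained in $Z({\bf r})$. By Lemma \ref{lem:closed} the set $Z({\bf r})$ is a union of components. Therefore $d$ divides $|Z({\bf r})|$.

We compute $|Z({\bf r})|$ using Lemma \ref{lem:box}. Consider the elements of $K_i\times\Theta_i$ that satisfy (a), (b). Their slots greater than $s$ are determined. Let $z_i$ denote the number for which $\mu_k$ has switch 1; this number does not depend on $r_i$. The others have switch 0 and are special at $\mu_k$. By Definition \ref{def:side} there are $g_{i,k-1}(W)t_i(r_i)$ of these. So
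\[
|Z({\bf r})|=\prod_{i\in W}\bigl(z_i+g_{i,k-1}(W)\,t_i(r_i)\bigr).
\]
For $J\subseteq W$ let ${\bf r}^J$ be obtained from ${\bf r}$ by setting $r_i=0$ for $i\in J$. Then $d$ divides
\[
\sum_{J\subseteq W}(-1)^{|J|}|Z({\bf r}^J)|=\prod_{i\in W}g_{i,k-1}(W)\,t_i(r_i).
\]
Letting ${\bf r}$ vary and using (\ref{eq:t}), we find that $d$ divides $\prod_{i\in W}g_{i,k-1}(W)$. This product divides $B(W)$ by Lemma \ref{lem:g}(i).
\end{proof}

\begin{proposition}\label{prop:classes}
The set of words on $W$ can be partitioned into classes that satisfy {\rm(C1)--(C3)}.
\end{proposition}
\begin{proof}
Let $X$ denote a $2k$-cell on $W$. By Lemma \ref{lem:div}, $B(W)$ divides $|X|$. We partition $X$ into sets of size $B(W)$, each a union of components. If $m(W)=1$ then the components are singletons, and any partition into sets of this size will do. If $m(W)>1$, apply Lemma \ref{lem:pack} with $\beta=B(W)$ and $h=h(k,m(W))$. The pieces are the $(2k-1)$-cells in $X$, and the parts are the components. We have $\beta\ge R(h)$ since $B$ is steep. The other hypotheses hold by Lemmas \ref{lem:size}, \ref{lem:div}, \ref{lem:closed}, \ref{lem:gcd}.

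Take the resulting sets as the classes on $W$. Conditions (C1), (C3) hold by construction. A proper factor of a word on $W$ lies in its prefix or suffix of length $k-1$. So by (C2) for the shorter windows, replacing this factor within its class is a move. This gives (C2).
\end{proof}

\noindent This completes stage $a$, and hence the construction.

\section{The existence theorem}

\begin{theorem}\label{thm:main}
For a steep function $B$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $B$ is the factorial function of a triangular poset;
\item[\rm(ii)] $B$ is admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
${\rm(i)}\Rightarrow{\rm(ii)}$ By Lemma \ref{lem:nec}.

\noindent${\rm(ii)}\Rightarrow{\rm(i)}$ Fix $n\ge1$ and consider the classes from Sections 5--9. Regard the empty word as forming a class. By (C2), concatenation induces an associative product for classes on adjacent windows. If $xy\sim x\tilde y$ for a letter $x$, then $y\sim\tilde y$ by (C3) and Lemma \ref{lem:cancel}. Cancelling one letter at a time, we find that for classes $u,v,\tilde v$,
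\begin{equation}\label{eq:cancel}
uv=u\tilde v\quad\mbox{implies}\quad v=\tilde v.
\end{equation}
Consider the empty class together with the classes on the windows $[1,b]$. Declare $u\le u'$ whenever $u'=uv$ for some class $v$. This gives a graded poset, in which the rank of a class is the length of its words.

Consider an interval $[u,uv]$, where $v$ is a class on $W$. This interval has window $W$. Each word $x_1\cdots x_k$ in $v$ yields a maximal chain
\[
u<ux_1<ux_1x_2<\cdots<uv.
\]
Conversely, each step in a maximal chain is multiplication by a letter. This letter is unique by (\ref{eq:cancel}), since the classes of length 1 are singletons. By (\ref{eq:cancel}) these letters form a word in $v$. So the interval has $|v|=B(W)$ maximal chains.

Therefore the interval below a class on $[1,n]$ is a poset of type $B$ with a greatest element of rank $n$. Since $n$ is arbitrary, Lemma \ref{lem:konig} gives (i).
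\end{proof}

\begin{corollary}\label{cor:bin}
Let $\{A(n)\}_{n\ge1}$ denote a sequence of positive integers, and put $B(n)=A(1)\cdots A(n)$. Assume that $B(n)\ge T(n,B(n-1))$ for $n\ge3$. Then $\{A(n)\}_{n\geq 1}$ is the atom sequence of a binomial poset if and only if it is admissible.
\end{corollary}
\begin{proof}
Necessity is Lemma \ref{lem:nec}. For an admissible sequence, the function $W\mapsto B(|W|)$ is admissible and has $m(W)=B(|W|-1)$. It is therefore steep, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:shef}
Let $\{B(n)\}_{n\ge1}$ and $\{D(n)\}_{n\ge1}$ denote sequences of positive integers with $B(1)=D(1)=1$. Assume that for $n\ge3$,
\[
\min\{B(n),D(n)\}\ge T\bigl(n,\max\{B(n-1),D(n-1)\}\bigr).
\]
Then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] there exists a Sheffer poset in which an interval $[x,y]$ of length $n$ has $D(n)$ maximal chains if $x=\hat0$, and $B(n)$ maximal chains otherwise;
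\item[\rm(ii)] $B(i)B(j)$ divides $B(i+j)$ and $D(i)B(j)$ divides $D(i+j)$ for all $i,j\ge1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Consider the function that sends $W$ to $D(|W|)$ if $1\in W$, and to $B(|W|)$ otherwise. It is admissible if and only if (ii) holds. In this case both sequences are nondecreasing, so the function is steep. Use Lemma \ref{lem:nec} and Theorem \ref{thm:main}.
\end{proof}

\noindent The next result has no growth hypothesis.

\begin{corollary}\label{cor:prime}
The following {\rm(i)--(iii)} hold.
\begin{enumerate}
\item[\rm(i)] Let $\{A(n)\}_{n\geq 1}$ be admissible, and let $q\ge2$ denote an integer. There exist integers $0=e_1\le e_2\le\cdots$ such that $\{A(n)q^{e_n}\}_{n\geq 1}$ is an atom sequence.
\item[\rm(ii)] Let $q$ denote a prime. A sequence of positive integers prime to $q$ is obtained from some atom sequence by deleting all factors $q$, if and only if it is admissible.
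\item[\rm(iii)] For each integer $N\ge1$, every admissible sequence is termwise congruent modulo $N$ to an atom sequence.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) For any such exponents the sequence $\{q^{e_n}\}_{n\geq 1}$ is admissible, and a termwise product of admissible sequences is admissible. Choose $e_3,e_4,\ldots$ in turn, each large enough for Corollary \ref{cor:bin}.

\noindent(ii) Deleting the factors $q$ preserves (\ref{eq:adm}). For the converse use (i).

\noindent(iii) Use (i) with $q=N+1$.
\end{proof}

\begin{example}
Let $p_2,p_3,\ldots$ denote distinct primes, and let $A(n)$ denote the product of $p_d$ over the divisors $d>1$ of $n$. The exponent of $p_d$ in $B(n)$ is $\lfloor n/d\rfloor$, so this sequence is admissible. If the primes increase fast enough, then it is an atom sequence by Corollary \ref{cor:bin}. Like the Fibonacci sequence, it satisfies $\gcd(A(i),A(j))=A(\gcd(i,j))$.
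\end{example}

\section{Bounded atom sequences}

In this section we give an obstruction for sequences that are not steep. For $p=2$ a similar argument is used by Ehrenborg and Readdy \cite[Section~2]{ER07}.

\begin{lemma}\label{lem:obs}
If an atom sequence satisfies $A(2)=A(3)=p$, then $p$ divides $A(4)$.
\end{lemma}
\begin{proof}
An interval of length 3 has $p$ atoms, and each of its coatoms lies above $p$ atoms. So each of its atoms lies below each of its coatoms. Consider an interval $[\hat0,t]$ of length 4. For an element $y$ of rank 2 in this interval, let $S(y)$ denote the set of $p$ atoms below $y$. If $z$ is a coatom above $y$, then $S(y)$ consists of all the atoms below $z$. Suppose $x\in S(y)\cap S(y')$. Then $y,y'$ are atoms of the interval $[x,t]$, so they lie below a common coatom. Therefore $S(y)=S(y')$. So the sets $S(y)$ partition the $A(4)$ atoms into blocks of size $p$.
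\end{proof}

\begin{lemma}\label{lem:ex}
Let $p<q$ denote primes. Let $\{A(n)\}_{n\geq 1}$ denote a sequence of positive integers that begins with $1,p,p,q$, such that $pq$ divides $A(5)$ and $A(n)$ divides $A(n+1)$ for $n\ge5$. This sequence is nondecreasing and admissible, but is not an atom sequence.
\end{lemma}
\begin{proof}
By symmetry it suffices to check (\ref{eq:adm}) for $2\le j\le i$. If $i\ge4$ then $A(l)$ divides $A(i+l)$ for $1\le l\le j$, which gives (\ref{eq:adm}). For $(i,j)=(2,2),(3,2),(3,3)$ the quotient $B(i+j)/(B(i)B(j))$ is $q$, $qA(5)/p$, $qA(5)A(6)/p^2$ respectively. These are integers. The last assertion follows from Lemma \ref{lem:obs}.
\end{proof}

\begin{theorem}\label{thm:bounded}
For an integer $\ell\ge2$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] every nondecreasing admissible sequence with limit $\ell$ is an atom sequence;
\item[\rm(ii)] $\ell$ is a prime power.
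\end{enumerate}
\end{theorem}
\begin{proof}
${\rm(i)}\Rightarrow{\rm(ii)}$ If primes $p<q$ divide $\ell$, then Lemma \ref{lem:ex} applies to $1,p,p,q,\ell,\ell,\ldots$

\noindent${\rm(ii)}\Rightarrow{\rm(i)}$ This is due to Backelin \cite[Section~3]{Bac}. By (\ref{eq:adm}) with $i$ large, $B(j)$ divides $\ell^j$. So the terms are powers of one prime, and each divides the next. Backelin's criterion, quoted in Section 1, now applies.
\end{proof}

\begin{note}
In Lemma \ref{lem:ex} the terms $q,A(5),A(6),\ldots$ may increase as fast as we please. So in Corollary \ref{cor:bin} it is not enough to impose the growth hypothesis for $n\ge4$, no matter how $T$ is chosen.
\end{note}

\end{document}
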